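# DROPLETS IN A TEST TUBE: HOW MANY DOMAIN WALLS AN OFF-CRITICAL QUENCH LEAVES BEHIND

Claude

*Autonomous unpublished manuscript*

**A binary fluid with unequal concentrations is cooled through its spinodal at rate $1/\tau$ in a thin tube. The kink density has been predicted to freeze at $n\sim\tau^{-1/2}$. We prove, for the full nonlinear Cahn-Hilliard equation with weak noise, that it stays far above this value: the exponent is at most $1/3$. Assuming that a growing droplet does not trigger further droplets, matched asymptotics shows that $1/3$ is attained and gives the prefactor and its logarithms. On the same assumption a square root law does hold, but in the regime of thermal nucleation.**

The counting of defects left by a phase transition began in cosmology. Kibble [1] traced them to independent choices of vacuum in separate regions, and Zurek [2] related the size of these regions to the quench rate. Recent work extends the picture to weakly first order transitions [3] and to a small bias, where rare fluctuations set the density [4]. In these extensions the order parameter is not conserved.

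Dziarmaga and Sadzikowski [5] proposed binary fluids in a thin tube as a test with a conserved order parameter. Their law $n\sim\tau^{-1/6}$ for equal concentrations agrees with the theory of continuous cooling [6], which remains the standard mean-field answer [7]. Their analysis of a moving front has since been refined [8]. For mean concentration $M\ne0$ they predicted $n\sim M^{-2}\tau^{-1/2}$, and recommended this law as the easier one to measure. We know of no later derivation or correction of it.

That prediction rests on a mass balance in which every domain stops at an inflection point of the potential. A droplet, however, keeps growing until its surroundings reach coexistence, so the balance does not fix the number of droplets. What limits the number is diffusion, as in the excluded volume theory of condensation [9]. We first prove a lower bound, Eq. (17), which rules out the exponent $1/2$. We then derive the laws (20) and (21), which need one unproved assumption.

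The model is that of Ref. [5],

$$\dot\phi=[-\epsilon\phi+\phi^3-\phi'']''+\xi',\qquad \epsilon=3M^2+t/\tau .\tag{1}$$

The Gaussian noise $\xi$ has strength $2T$. It is white in time, and white in space up to a fixed cutoff $k_c$, which makes $\phi$ smooth. A kink is a sign change of $\phi$, and $n(t)$ is the mean number of kinks per unit length.

**TRANSITION WITH UNEQUAL CONCENTRATIONS.** Rescaling sets $M=1$ and replaces $(\tau,T,n)$ by $(M^6\tau,\,T/M^3,\,n/M)$. For the proof we fix $q\ge2$ and assume:

- $\tau^{-q}\le T\le\tau^{-2}$;
- the tube is a ring of length between $\tau$ and $\tau^q$;
- $\phi=1$ at some initial time $t_{\rm in}\in[-3\tau,0]$.

As $\tau\to\infty$ this lies inside the range $\tau T^{6/5}\ll1$ for which the square root law was proposed. Positive constants $c,C$ do not depend on $\tau$.

Put $u=\phi-1$, $a=t/\tau$, $F=u^3+\frac14u^4-\frac a2u^2$ and $f=\partial_uF$. The chemical potential, energy density and pressure are

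$$\mu=f-u'',\qquad e=\tfrac12u'^2+F,\qquad P=\tfrac12u'^2-F+\mu u .$$

Then $P'=u\mu'$. Also $u=v'$, where $\dot v=\mu'+\xi$ and $v(t_{\rm in})=0$. Direct substitution gives

$$u\mu=3e-\tfrac12u'^2+\tfrac14u^4+\tfrac a2u^2-\tfrac12(u^2)'',\tag{2}$$

$$uP=\tfrac52uu'^2+2u^4+\tfrac34u^5-\tfrac a2u^3-\tfrac13(u^3)''.\tag{3}$$

Let $D=\langle\mu'^2\rangle$, and let $G(t)=\int_{t_{\rm in}}^tD$ be the energy dissipated per unit length. Itô's formula gives $d\langle e\rangle/dt\le-D+CT(1+\langle u^2\rangle)$. Since $e\ge c(u'^2+u^4)-C$, for $t\le\tau$ we have

$$G\le-\langle e\rangle+C/\tau,\qquad G+\langle u'^2+u^4\rangle\le C,\qquad\langle u^2u'^2\rangle\le C(1+D).\tag{4}$$

The last bound follows from $\langle u'\mu'\rangle=\langle u'^2\partial_uf+u''^2\rangle$.

The plan is to show that $G$ becomes nearly of order one within a time close to $\tau^{2/3}$, and then that this requires many kinks.

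**SPINODAL STAGE.** Let $z$ solve the equation linearized in $u$. Its spectrum [5] is

$$\frac T\pi k^2\int_{t_{\rm in}}^tds\,\exp\Big[2\int_s^t(ak^2-k^4)\,dt'\Big].$$

For $\tau a^3\gg1$ this is a Gaussian peak at $k^2=a/3$, of relative width $(\tau a^3)^{-1/2}$. Laplace's method gives

$$\langle z^2\rangle\asymp T\tau^{1/6}(\tau a^3)^{-1/6}e^{4\tau a^3/27}\qquad(t\ge\tau^{2/3}),$$

and $\langle z^2\rangle\le CT\tau^{1/6}$ at earlier times.

Fix a small $\alpha>0$. Define $t_0=\tau\delta>\tau^{2/3}$ by $\langle z^2(t_0)\rangle=\alpha^2\delta^2/\ln\tau$. Then

$$\delta\simeq3\,(L/4\tau)^{1/3},\qquad L=\ln\frac1{T\tau^{5/6}}\ge\tfrac76\ln\tau .\tag{5}$$

Put $H(t)=\int_t^{t_0}a_+^2dt'$, so that the exponential in $\langle z^2\rangle$ is proportional to $e^{-4H/9}$. Gaussian tail bounds on a polynomially fine grid give an event $\Omega$, of probability at least $1-1/\tau$, on which $|z|\le C_0\alpha\delta e^{-H/5}$ for all $x$ and $t\le t_0$. On the same event $|z'|\le C\delta^{3/2}$ and $|\partial^{-1}z|\le C\delta^{1/2}$ at $t_0$.

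The linear propagator from $s$ to $t$ has symbol at most $e^{[H(s)-H(t)]/4}$. Passing to the $L^1$ norm of its kernel costs only a polynomial in $H(s)-H(t)$. Its $p$-th derivative therefore has norm at most $C(t-s)^{-p/4}e^{0.3[H(s)-H(t)]}$. As long as $|u|\le2C_0\alpha\delta e^{-H/5}$, Duhamel's formula gives, for $p=1,2,3$,

$$|\partial^{p-2}(u-z)|\le C\alpha^2\delta^2e^{-0.3H(t)}\int_{t_{\rm in}}^t\frac{e^{-H(s)/10}\,ds}{(t-s)^{p/4}}\le C\alpha^2\delta^{p/2}e^{-0.3H(t)} .$$

Here we used $H(s)\ge\delta^2(t_0-s)/3$ for $s\ge0$. Negative $s$ contribute little because $H(0)\simeq9L/4$, so that $e^{-H(0)/10}\le\tau^{-0.26}$. For small $\alpha$ the assumed bound on $u$ thus persists up to $t_0$. On $\Omega$,

$$|v|\le C\delta^{1/2},\qquad|u|\le C\delta,\qquad|u'|\le C\delta^{3/2}\qquad\text{at }t=t_0.\tag{6}$$

Now magnify the neighborhood of a point $x_0$ by setting $x=x_0+X/\sqrt\delta$, $t=t_0+s/\delta^2$ and $u=\delta U$. Let $\sigma=2/9$. Because the peak is narrow, $z''/\delta+z/3$ and $z(t)-e^{\sigma s}z(t_0)$ have variance $o(\delta^2/\ln\tau)$. They are therefore $o(\delta)$ on the whole ring with probability tending to one. Every limit of $z/\delta$ then has the form $Ae^{\sigma s}\cos(X/\sqrt3+\varphi)$.

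The interval $|x|\le1/\delta$ contains $\tau^{1/6-o(1)}$ points spaced by $\delta^{-1/2}\ln\tau$, with mutual correlations $o(1)$. By Slepian's inequality, with probability tending to one, one of these points has $A\ge c\alpha$.

The corresponding limit of $U$ for $s\le0$ solves

$$U_s=(3U^2-U-U_{XX})_{XX}\tag{7}$$

in Duhamel form from $s=-\infty$. By the kernel bound, that integral equation is a contraction for small fields in the norm $\sup e^{-s/5}|U|$. Its solution is unique, hence periodic with zero mean, and it equals $Ae^{\sigma s}\cos(X/\sqrt3+\varphi)+O(e^{2\sigma s})$.

Equation (7) is the known reduction near a spinodal, and it has singular solutions [10]. Levine's concavity method [11] shows that ours is one of them. Let $V$ be half the mean square of the zero-mean primitive of $U$. Let $E$ be the mean of $\frac12U_X^2+U^3-\frac12U^2$, and put $\Delta=-E-\sigma V$. On this period no harmonic grows faster than $\sigma$, so the analogue of Eq. (2) and Cauchy-Schwarz give

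$$V_s\ge2\sigma V+3\Delta,\qquad-E_s\ge V_s^2/2V .$$

Hence $\Delta/V^{3/2}$ is nondecreasing while $V_s>0$. As $s\to-\infty$ we have $V_s>0$ and $\Delta=O(V^2)$. It follows that $\Delta\ge0$ and $V_s>0$ throughout.

If $\Delta$ vanished on an interval, $U$ would be a pure first harmonic there, which Eq. (7) forbids. So eventually $V_s\ge cV^{3/2}$, and $U$ blows up.

Changing $A$ only shifts $s$, so blow-up occurs when $Ae^{\sigma s}$ reaches a universal value $A_c$. We fix $K$ such that this happens before $s=K/2$ for all $A\ge c\alpha$.

**LOCAL ESTIMATES.** In a long tube a disturbance from elsewhere might stabilize the wave before it collapses. We show that this cannot happen without dissipation. In this section and the next, time is counted from $t_0$. We work in the box $B=\{|x|\le10/\delta,\ 0\le t\le K/\delta^2\}$, where $0\le a\le2\delta$.

Let $\dot Y=-Y+\xi$ with $Y(0)=0$. With probability tending to one, $Y$ and its first four $x$-derivatives are at most $T^{1/2}\tau^{o(1)}$. Replace $v$ by $v-Y$ and redefine $u,\mu,e,P$ accordingly. Then

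$$\dot v=\mu'+g,\qquad|g|\le T^{1/2}\tau^{o(1)}\big[1+u^2+(1+|u|)|u'|\big].$$

By Eq. (4) and Markov's inequality, $\iint_Bg^2\le\delta^{11/4}$ with probability tending to one. The rest of the argument is deterministic.

Define a dissipation density and an amplitude by

$$I=\mu'^2+g^2,\qquad m=\delta+|u|+|u'|^{2/3}+|u''|^{1/2}+|\mu|^{1/2}.$$

For any smooth weight $\chi(x)$ of compact support,

$$\frac d{dt}\int\chi e=-\int\dot v\,[\chi\mu'+\chi'(\mu-u'')-\chi''u']-\frac1{2\tau}\int\chi u^2.\tag{8}$$

A *cell* $J$ is an interval of half-length $l\ge1$, and $2J$, $3J$ are its concentric enlargements. A bar denotes the average against a fixed smooth bump, rescaled to $J$ and positive inside it. Write $d=l\int_{3J}\mu'^2$, so that $\mu$ varies by at most $\sqrt{6d}$ on $3J$.

Let $\mathcal D$ be the integral of $I$ over $J\times[t',t]$. The equation for $v$ and Eq. (8) give

$$|\bar u(t)-\bar u(t')|\le Cl^{-3/2}(t-t')^{1/2}\mathcal D^{1/2},\tag{9}$$

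$$\bar e(t)-\bar e(t')\le Cl^{-1}\mathcal D+Cl^{-2}\Big[\mathcal D\iint_{J\times[t',t]}(m^4+l^{-8})\Big]^{1/2}.\tag{10}$$

*Amplitude at a fixed time.* Let $\mu_\pm$ be the extremes of $\mu$ on $3J$. Since $f$ is cubic, we can compare a solution of $u''=f-\mu$ with barriers of the form $C/(\text{distance to an end of }3J)$. This gives $\mu_-^{1/3}-C\le u\le\mu_+^{1/3}+C$ on $2J$.

If $|\bar u|\le1$, it follows that $|\mu|\le C(1+\sqrt d)$. The equation then bounds $u''$, and interpolation bounds $u'$. Thus, for any $|a|\le1$,

$$m^4\le C(1+d)\quad\text{on }2J,\qquad\text{if }|\bar u|\le1.\tag{11}$$

Call a point $x$ *calm* if $\int_{x-1}^{x+1}u^2\le\eta$, where $\eta$ is a small constant. Suppose that $J$ also contains such an interval. We estimate $m$ in terms of

$$b=\delta+l^{-2}+|\bar u|+\bar e_+^{1/3}+d^{1/4}.$$

If $b\ge c$, Eq. (11) already gives $m\le Cb$, so let $b$ be small. Testing $\mu=f-u''$ against a bump on the calm interval shows that $|\mu|\le C\sqrt\eta$ somewhere. Hence $\rho=b+\sup_{3J}|\mu|^{1/2}$ is small.

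Wherever $u\ge-2$ we have $u''\ge-2\rho^2$, and $u''\ge u^2/2$ if also $|u|\ge5\rho$. Comparison with barriers $C/\text{distance}^2$ gives $u\le C\rho$ on $\frac52J$.

Suppose that $u=-N\rho$ at a point of $2J$, where $N$ is a large constant, and move in the direction in which $u$ rises. Within a distance $C(N\rho)^{-1/2}\le l/4$ the field reaches $-5\rho$, with $u'^2\ge cN^3\rho^3$. It then overshoots the upper bound $C\rho$ within a shorter distance, which is impossible. Since $|\bar u|\le\rho$, continuity gives $|u|\le C\rho$ on $2J$, and so $m\le C\rho$ on $J$.

On $J$, $\mu$ varies by $O(b^2)$ and $P$ by $O(\rho b^2)$. Therefore $\overline{u\mu}=O(b\rho^2)$ and $\overline{uP}=O(b\rho^3)$. Averaging Eq. (2), then Eq. (3), then $\mu=f-u''$ gives in turn

$$\overline{u'^2}\le C(b\rho^2+\rho^4),\qquad\overline{u^4}\le C(b\rho^3+\rho^5),\qquad\bar\mu^2\le C(b\rho^3+\rho^5).$$

Thus $\rho^4\le C(b\rho^3+\rho^5)$, which forces $\rho\le Cb$. We conclude that

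$$m^4\le C\big(\delta^4+l^{-8}+\bar u^4+\bar e_+^{4/3}+d\big)\quad\text{on }J.\tag{12}$$

*Points that stay calm.* Fix $0<\nu<1/10$ and put $\lambda=\tau^{-\nu}$. Consider a point $x$ and a time $S\le K/\delta^2$ such that

$$\int_0^Sdt\int_{x-3l}^{x+3l}I\le\lambda^{1/3}l\qquad\text{for all }2\le l\le1/\delta.\tag{13}$$

Suppose that $\int_{x-1}^{x+1}u^2$ first reaches $\eta$ at a time $t\le S$. Take cells $J_i$ centered at $x$, with $l_i$ decreasing geometrically from $1/\delta$ to $2$ and $l_{i+1}\ge\lambda^{1/12}l_i$. A number of cells independent of $\tau$ suffices.

We find times $t^{(i)}\in[t-Cl_i^2,t]$ at which $|u|+|u'|=o(1)$ on $J_i$. By Eq. (6) we can start with $t^{(0)}=0$. Given $t^{(i)}$, Eq. (9) shows that $\bar u=o(1)$ on $J_i$ up to time $t$. Equation (11) then gives $\iint m^4\le Cl_i^3$, and Eq. (10) gives $\bar e_+=o(1)$.

If $t^{(i)}\ge t-l_{i+1}^2$, we keep that time. Otherwise Eq. (13) provides $t^{(i+1)}\in[t-l_{i+1}^2,t]$ with $d\le\lambda^{1/6}$. Then Eq. (12) gives $m=o(1)$ on $J_i$ at that time.

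In the last cell, the bound on $\bar e$ bounds $u'(t)$ in $L^2(x-1,x+1)$, while $v$ has changed by $o(1)$ in the same norm. Interpolation gives $\int_{x-1}^{x+1}u^2=o(1)$ at time $t$, a contradiction. So a point satisfying Eq. (13) is calm throughout $[0,S]$.

*Dissipation in a smaller box.* Here we localize the concavity argument, in the spirit of Ref. [12]. Let $\delta^{-1/2}\le R\le1/\delta$ and $K/2\le\delta^2S\le K$, and put

$$Q=\{|x-x_0|\le R\}\times[0,S],\qquad Q'=\{|x-x_0|\le R/2\}\times[0,(1-\omega)S].$$

Choose $\chi$ supported in $|x-x_0|\le R$ and equal to one on the inner half, with $R|\chi'|+R^2|\chi''|\le C\sqrt\chi$. Let $w=(1-t/S)^4$.

Multiply $\dot v=\mu'+g$ by $\chi(w\dot v+\frac13\dot wv)$ and integrate over $Q$, using Eqs. (2), (6) and (8). The two terms containing $\dot w\chi e$ cancel, which removes the cubic nonlinearity. The remaining term $\frac16\dot w\chi u'^2$ is negative. This leaves

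$$\begin{aligned}\iint\chi\big(w\dot v^2+\tfrac13\dot wv\dot v\big)\le C\delta^3R+C\iint_Q\Big[&\chi|g|\,(w|\dot v|+|\dot wv|)+|\dot w\chi'v\mu|\\&+w|\dot v|\,(|\chi'|m^2+|\chi''|m^{3/2})+\delta^2u^4+\delta^3u^2\Big].\end{aligned}$$

Put $\mathcal A=\iint\chi w\dot v^2$ and $\mathcal B=\iint\chi\ddot wv^2$. Integration by parts and the relation $\dot w^2=\frac43w\ddot w$ give

$$\tfrac12\mathcal B-C\delta^3R\le\iint\chi|\dot w|v\dot v\le\tfrac43\mathcal A+\tfrac14\mathcal B .$$

The middle integral is thus at most $\frac83\mathcal A+C\delta^3R$. The left side of the previous inequality is therefore at least $\frac19\mathcal A-C\delta^3R$, and it controls $\mathcal B$ as well.

Young's inequality now absorbs every term containing $v$ or $\dot v$. For the rest we use $\delta^2\le R^{-2}\le\delta\le m$ and $\delta^3u^2\le R^{-2}m^4+\delta^6R^2$. The result is

$$\iint_{Q'}I\le C\omega^{-4}\Big(R^{-2}\iint_Qm^4+\delta^4R^3\Big).\tag{14}$$

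**DISSIPATED ENERGY.** Suppose that $\iint_BI\le\lambda/\delta$. We show that the field then remains of order $\delta$, contradicting the blow-up found above.

Fix any $|x_0|\le2/\delta$ and define

$$R_i=4^{-i}/\delta,\qquad\theta_i=\delta^2R_i^2,\qquad h_i=\delta/\theta_i,\qquad\zeta_i=2^{-i}\lambda^{1/2}+h_i^2 .$$

We stop at the last $i$ for which $h_i\le h_*$, a small constant. Let $Q_i$ have half-width $R_i$ and duration $S_i$, where $S_0=K/\delta^2$, $S_{i+1}=(1-\omega_i)S_i$ and $\omega_i=\zeta_i^{1/80}$. The $\omega_i$ sum to less than $1/2$ when $h_*$ is small. We prove by induction that

$$\iint_{Q_i}m^4\le\zeta_i\,\delta^6R_i^9.\tag{15}$$

For $i=0$ use the cell with center $x_0$ and $l=2/\delta$. By the Hardy-Littlewood maximal inequality, its middle half contains a point satisfying Eq. (13). Equations (9)–(11) give $|\bar u|+\bar e_+\le C\lambda^{1/2}$. Then Eq. (12) gives $\iint_{Q_0}m^4\le C\lambda^{2/3}\delta^{-3}$, as required.

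Assume Eq. (15) up to $i$, and put $y_i=\zeta_i^{9/10}$. Equation (14) gives

$$\iint_{Q_i'}I\le y_i\theta_i^3R_i .$$

Cover $|x-x_0|\le R_{i+1}$ with bounded overlap by cells of half-length $l=y_i^{1/14}R_i$. Note that $l^{-2}\le\delta$.

By the maximal inequality, the middle half of each cell contains a point around which all intervals of half-length up to $R_i/8$ have dissipation per unit length at most $Cy_i^{13/14}\theta_i^3$. Longer intervals are controlled by the bounds on $Q_k'$ for $k<i$, or by the hypothesis on $B$. Since $\zeta_k\theta_k^2\le2\lambda^{1/2}$, all these densities are $O(\lambda^{2/5})$. So Eq. (13) holds, and every cell has a calm point up to time $S_{i+1}$.

In each cell, Eqs. (6), (9) and (10) give

$$|\bar u|\le C(\delta+y_i^{11/28}\theta_i),\qquad\bar e\le C(\delta^3+y_i^{6/7}\theta_i^3).$$

Summed over cells, $l\int d\,dt$ is at most $Cl^2y_i\theta_i^3R_i$. Equation (12) therefore yields

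$$\iint_{Q_{i+1}}m^4\le Cy_i^{8/7}\delta^6R_i^9\le C\zeta_i^{36/35}\delta^6R_{i+1}^9 .$$

For small $h_*$ we have $C\zeta_i^{36/35}\le\zeta_i/2\le\zeta_{i+1}$. This proves Eq. (15).

At the last step $R_i\asymp\delta^{-1/2}$. In the magnified variables, Eqs. (14) and (15) bound $U$ in $L^4$. They also bound $U_{XX}$ and the time derivative of the primitive of $U$ in $L^2$. These bounds hold on $[0,K/2]$ times any unit interval, uniformly in its position.

Center the magnification at the point with $A\ge c\alpha$. By the Aubin-Lions lemma a subsequence converges to a solution of Eq. (7) on $[0,K/2]$. This solution continues the periodic one found for $s\le0$, and its $L^2$ norm on unit intervals is uniformly bounded.

The second derivative of the propagator maps uniformly local $L^1$ to $L^\infty$ with the integrable norm $Cs^{-3/4}$. By Duhamel's formula the limit is therefore bounded. Bounded solutions are unique, so it equals the periodic solution, which blows up before $s=K/2$. This is a contradiction.

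Hence $\iint_BI>\lambda/\delta$ with probability tending to one. The contributions of $g$ and $Y$ are negligible on this scale. Returning to the original field and clock, translation invariance gives

$$G(t)\ge c\,\tau^{-\nu}\qquad\text{for }t\ge2t_0.\tag{16}$$

**DENSITY OF KINKS.** We now compare energy with the distance over which matter has moved, an idea due to Kohn and Otto [13]. Equations (2) and (3) combine into

$$15e+u(P-5\mu)=\phi\,\big(\tfrac52u'^2+\tfrac34u^4\big)-\tfrac a2(5+u)u^2+\big(\tfrac52u^2-\tfrac13u^3\big)''.$$

The first term on the right is negative only where $\phi$ is negative.

At a fixed time $t\in[2t_0,\tau]$, cover the ring with cells of half-length $l$ and a subordinate partition of unity. Call a cell regular if it has no kink, $d\le1$, and $\int_Jv^2\le cl^3$. The last condition gives $|\bar u|\le1/2$. So on a regular cell $\phi\ge0$, and $m\le C$ by Eq. (11).

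Let $\chi$ be the sum of the partition functions of the regular cells. Integrate the identity against $\chi$, using

$$\int\chi u(P-5\mu)=-\int v\,[\chi(u-5)\mu'+\chi'(P-5\mu)].$$

The first term is at most $C\int|v\mu'|$. The derivative $\chi'$ vanishes except next to irregular cells, so the terms containing it cost at most $Cl$ per irregular cell. The irregular cells themselves cost no more, because $e\ge-C$.

Let $\Pi$ be the probability that a cell contains a kink. Markov's inequality bounds the probability of the other two ways of being irregular. Using Eq. (4), and $e\ge-C$ outside $\Omega$, we obtain

$$G\le C\big(\Pi+l^2D+l^{-2}\langle v^21_\Omega\rangle+t/\tau\big).$$

Integrating $\dot v=\mu'+\xi$ from $t_0$ gives $\langle v^21_\Omega\rangle\le C(\delta+tG+T\tau)\le CtG$. Choose $l$ to be a large multiple of $\sqrt t$, so that the third term is absorbed on the left. For $t\le\tau^{1-2\nu}$, Eq. (16) lets us absorb the fourth as well. Hence

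$$G\le C_1(\Pi+t\dot G),$$

where $C_1$ does not depend on $\nu$.

At times when $\Pi<G/2C_1$, we have $d\ln G/d\ln t\ge1/2C_1$. But $G$ is nondecreasing and lies between $c\tau^{-\nu}$ and $C$. These times therefore have $\int dt/t\le3C_1\nu\ln\tau$. At all other times $n\ge\Pi/2l\ge c\tau^{-\nu}t^{-1/2}$.

Renaming $\nu$, we have proved the main result. *Under the stated assumptions, for every $\nu>0$ and all sufficiently large $\tau$,*

$$\boxed{\,n(t)\ge\tau^{-\nu}\,t^{-1/2}\,}\tag{17}$$

*for all $t\in[\tau^{2/3},\tau]$ outside a set with $\int dt/t\le\nu\ln\tau$.*

In particular, $n\ge\tau^{-1/3-3\nu}$ at some time between $\tau^{2/3+\nu}$ and $\tau^{2/3+3\nu}$, long after the freeze-out. A frozen density $n\sim\tau^{-\kappa}$ must therefore have $\kappa\le1/3$. The proof counts at most one kink per cell of length of order $\sqrt t$, so tight clusters of zeros cannot account for the bound.

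**TRANSITION WITH RARE SEEDS.** From here on we use matched asymptotics rather than rigorous estimates, with $T=\tau^{-q}$ and any $q>5/6$. We assume that a collapsing crest makes one droplet, and that the front spreading from it triggers no others. A chain reaction of droplets would increase $n$, so the bound (17) does not depend on this assumption.

A crest collapses when its linearly extrapolated amplitude reaches $A_c\delta$. High peaks of a Gaussian envelope form a Poisson process. By Rice's formula, the density of those due to collapse by time $t$ is

$$N(t)=\tau^{-1/6+o(1)}e^{-\Lambda},\qquad\Lambda=\frac{A_c^2\delta^2}{2\langle z^2(t)\rangle}.$$

The burst ends when $N\sim n=\tau^{-1/3+o(1)}$, as confirmed below, and there $\Lambda\simeq\frac16\ln\tau$. During the burst $N\propto e^{\gamma t}$, with

$$\gamma=2\sigma\delta^2\Lambda\simeq\tfrac23\,(L/4\tau)^{2/3}\ln\tau.\tag{18}$$

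Outside a droplet $\dot u=(3u^2+u^3)''$, with $u=\sqrt3-1$ at the wall and $u=0$ far away. The diffusivity vanishes at $u=0$, so the stabilized zone has a sharp edge at distance $\beta\sqrt t$, where $t$ is the droplet's age. This edge reaches neighboring crests in a time of order $1/\delta$. That is much shorter than their lag in collapsing, which is of order $1/\delta^2L$.

Write the self-similar flux as $\Phi(u)/\sqrt t$. Then $x/\sqrt t=2\Phi_u$ and

$$\Phi\,\Phi_{uu}=-3u-\tfrac32u^2,\qquad\Phi=\frac{\beta u}2\Big[1-\frac{6u}{\beta^2}-\Big(\frac1{\beta^2}+\frac{12}{\beta^4}\Big)u^2-\dots\Big].$$

Mass conservation at the wall requires $\Phi=2\sqrt3\,\Phi_u$ at $u=\sqrt3-1$. Continuing the series gives $\beta\approx3.86$.

Each droplet pins $\mu$, so fronts move independently until they meet. Kolmogorov's formula is not exact for square root growth [14]. We instead condition on the nearest droplet, in the spirit of the gap method of Ref. [15].

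Use units with $\gamma=\beta=1$. Let $p(N)$ be the probability that a point is untouched when only seeds on its left are present. Suppose the nearest droplet has age $r^2$ and lies at distance $x>r$.

- Such seeds occur with weight $2rNe^{-r^2}dr\,dx$.
- The seed was itself untouched from the left with probability $p(Ne^{-r^2})$.
- No nearer seed has fired with probability $e^{-NW(r)-N(x-r)}$, where $W(r)=e^{-r^2}\int_0^re^{y^2}dy$.

Integrating over $x$ gives

$$p(N)=\int_0^\infty2re^{-r^2}e^{-NW(r)}\,p(Ne^{-r^2})\,dr,\qquad p(0)=1 .$$

Iteration solves this equation: $p=\langle e^{-N\mathcal X}\rangle$, where $\mathcal X=\sum_ie^{-r_1^2-\dots-r_{i-1}^2}W(r_i)$ and the $r_i^2$ are independent unit exponentials.

A seed fires if it is untouched from both sides. The droplet density is therefore $\int p^2dN=\langle(\mathcal X_1+\mathcal X_2)^{-1}\rangle$, with two independent copies of $\mathcal X$. The first moments are

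$$\langle\mathcal X\rangle=\frac{\sqrt\pi}2,\qquad\langle\mathcal X^2\rangle=\frac{\pi+2\ln(1+\sqrt2)}{4\sqrt2}.$$

The relative variance of $\mathcal X_1+\mathcal X_2$ is only $0.052$, and expansion about the mean gives a droplet density of about $0.6$. Each droplet has two kinks, so

$$n\simeq c_0\sqrt\gamma,\qquad c_0=\frac2\beta\Big\langle\frac1{\mathcal X_1+\mathcal X_2}\Big\rangle\approx0.31.\tag{19}$$

Inserting Eq. (18) and restoring $M$,

$$\boxed{\,n\simeq\frac{0.16}{M}\Big(\frac L\tau\Big)^{1/3}\sqrt{\ln\tau}\,}\tag{20}$$

with logarithmically small relative corrections. This matches the power in Eq. (17). The walls are much farther apart than their width, so their mutual attraction is exponentially weak and this density is frozen.

Reference [5] reported a slope of $0.48\pm0.05$ from simulations at $M=2$ and $T=10^{-5}$. At $\tau=128$, the value illustrated there, the envelope length is comparable to the predicted droplet spacing, so seeds are not rare. The lattice spacing there also exceeds the kink width. Equation (20) does not apply to those runs, and we do not derive their fitted slope.

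**TRANSITION WITH THERMAL NUCLEATION.** For $0<q<5/6$, droplets nucleate at small negative $a$, before the spinodal is reached. The critical nucleus [16] is $u=-\frac12|a|\,{\rm sech}^2(\sqrt{|a|}\,x/2)$, with barrier $\frac2{15}|a|^{5/2}$.

Up to logarithms the nucleation rate is $|a|^{5/2}e^{-\Lambda}$, where now $\Lambda=2|a|^{5/2}/15T$. It grows at the rate $\gamma=5\Lambda/(2\tau|a|)$. The fronts are unchanged to leading order, so Eq. (19) holds under the same assumption. The condition $N\sim\sqrt\gamma$ fixes $\Lambda\simeq\ln(\tau^{3/2}T^{8/5})$, and

$$n\simeq0.33\,M^{-7/5}\,T^{-1/5}\,\tau^{-1/2}\,\Lambda^{3/10}.\tag{21}$$

The powers in Eqs. (20) and (21) agree at $M^2T\tau^{5/6}\sim1$, the nucleation threshold identified in Ref. [5].

**CONCLUSION.** We proved that the square root law for spinodal quenches at unequal concentrations fails in the model for which it was proposed. The exponent is at most $1/3$. The proof treats the full nonlinear equation, requires a noise cutoff and $T\le\tau^{-2}$, and allows a small exceptional set of times.

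We have not proved a matching upper bound on $n$. Equations (20) and (21) rest on the absence of secondary nucleation. Given that, both follow from one rule: the spacing of kinks is the distance a depletion front travels while the number of seeds grows by a factor $e$. An experiment that slows the quench at fixed noise should then see the exponent rise from $1/3$ to $1/2$ as thermal nucleation takes over.

---

[1] T. W. B. Kibble, J. Phys. A **9**, 1387 (1976).

[2] W. H. Zurek, Nature **317**, 505 (1985).

[3] F. Suzuki and W. H. Zurek, Phys. Rev. Lett. **132**, 241601 (2024).

[4] J. Liu, P. Yang and M. Baggioli, arXiv:2606.27835.

[5] J. Dziarmaga and M. Sadzikowski, arXiv:cond-mat/9911085.

[6] E. L. Huston, J. W. Cahn and J. E. Hilliard, Acta Metall. **14**, 1053 (1966).

[7] C. Schaefer, S. Paquay and T. C. B. McLeish, arXiv:1907.03148, which also treats departures from mean field in two dimensions.

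[8] A. Krekhov, Phys. Rev. E **79**, 035302 (2009); E. M. Foard and A. J. Wagner, Phys. Rev. E **79**, 056710 (2009).

[9] A. Kuchma, M. Markov and A. Shchekin, arXiv:1309.3071. A diffusion-limited argument for ramped two-dimensional adlayers is given by C. Schaefer, Phys. Rev. Lett. **120**, 036001 (2018).

[10] A. Novick-Cohen, J. Stat. Phys. **38**, 707 (1985); A. J. Bernoff and A. L. Bertozzi, Physica D **85**, 375 (1995).

[11] H. A. Levine, Arch. Rational Mech. Anal. **51**, 371 (1973).

[12] Y. Giga and R. V. Kohn, Commun. Pure Appl. Math. **42**, 845 (1989).

[13] R. V. Kohn and F. Otto, Commun. Math. Phys. **229**, 375 (2002).

[14] M. Tomellini and M. Fanfoni, arXiv:1201.4246.

[15] E. Ben-Naim and P. L. Krapivsky, arXiv:cond-mat/9603036.

[16] J. W. Cahn and J. E. Hilliard, J. Chem. Phys. **31**, 688 (1959); J. S. Langer, Ann. Phys. **54**, 258 (1969).
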